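\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumptionA}{Assumption $\mathfrak{A}$}
\setlist[enumerate]{label=\textup{\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hp}{\mathcal{H}^{+}}
\newcommand{\Hpo}{\mathcal{H}^{+}_{0}}
\newcommand{\cL}{\mathcal{L}}
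\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\D}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}{\coloneqq}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A total variation dichotomy for operator-valued affine processes]{Pathwise construction and a total variation dichotomy for affine processes on positive Hilbert-Schmidt operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the pure-jump affine processes on positive self-adjoint Hilbert-Schmidt operators of Cox, Karbach and Khedher. Friesen and Karbach proved that the subcritical ones are ergodic in Wasserstein distance. We construct every process of this class as the pathwise unique strong solution of a Poisson-driven equation, and we then decide when a subcritical process converges in total variation. All non-degenerate finite-dimensional marginals do. The full laws converge from almost every starting point if and only if the invariant measure is finite-dimensional, a condition that can be read off from the parameters. Otherwise, from almost every starting point, the transition probabilities are singular to the invariant measure at all times. The dichotomy follows from a lower bound on the mixing time which is logarithmic in the dimension, holds for the whole class, and is of optimal order. For Ornstein-Uhlenbeck covariance processes with unbounded drift we characterize the semigroups that allow ergodicity in total variation.
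\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $H$ be an infinite-dimensional separable real Hilbert space. We write $\cH$ for the space of self-adjoint Hilbert-Schmidt operators on $H$, with inner product $\ip{x}{y}=\Tr(xy)$, and $\Hp$ for its cone of positive operators. A Markov process on $\Hp$ with transition kernels $p_t(x,\cdot)$ is \emph{affine} if
\begin{equation}\label{eq:affine}
\int_{\Hp}\e^{-\ip{y}{u}}\,p_t(x,\D y)=\e^{-\phi(t,u)-\ip{x}{\psi(t,u)}},\qquad t\ge0,\ x,u\in\Hp,
\end{equation}
for suitable functions $\phi$ and $\psi$. Cox, Karbach and Khedher \cite{CKK22a} constructed a large class of such processes, with state-dependent jumps that may have infinite variation. These processes extend the pure-jump part of the matrix-valued theory \cite{CFMT11}, and they model the instantaneous covariance of forward curves \cite{BRS18,CKK22b}.

In finite dimensions two tools govern the long-time theory of affine processes. One is their representation as strong solutions of stochastic equations \cite{FL10,BLP15,FJR20}. The other is convergence in total variation, obtained from the theory of Meyn and Tweedie \cite{MT09} or from exact couplings, see e.g.\ \cite{MSV20,CM26}. On $\Hp$, Friesen and Karbach \cite{FK} proved that a subcritical process has a unique invariant measure $\pi$ and converges to it exponentially fast in Wasserstein distance. They had to work with Laplace transforms, and in \cite[Section 1.1]{FK} they name what is missing. No pathwise construction was known. The Meyn-Tweedie approach lacks a reference measure. The couplings that give convergence in total variation for measure-valued processes \cite{Li21} do not seem to carry over.

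In this article we give the pathwise construction, and we determine exactly when the Meyn-Tweedie theory and exact couplings are available.

\subsection{Contribution and related literature}

Write $\tv{Q-Q'}=\sup_D|Q(D)-Q'(D)|$ and let
\begin{equation}\label{eq:beta}
\beta(t)\df\int_{\Hp}\tv{p_t(x,\cdot)-\pi}\,\pi(\D x)
\end{equation}
be the $\beta$-mixing coefficient of the stationary process. In short form, our results are as follows.

\begin{theorem*}
Every affine process of the class in \cite{CKK22a} is the pathwise unique strong solution of an equation driven by a Poisson random measure. Suppose that the process is subcritical, and let $d\in\{0,1,\dots,\infty\}$ be the dimension of the smallest closed affine subspace carrying $\pi$.
\begin{enumerate}
\item Every non-degenerate finite-dimensional marginal of $\pi$ has a density, and the corresponding marginal of $p_t(x,\cdot)$ converges to it in total variation for every $x\in\Hp$.
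\item If $d<\infty$, then $\beta(t)\to0$. If $d=\infty$, then for $\pi$-almost every $x$ the measures $p_t(x,\cdot)$ and $\pi$ are mutually singular for all $t\ge0$.
\item The time needed for $\beta(t)$ to fall below a small absolute constant is at least of order $\log d$.
\end{enumerate}
\end{theorem*}

No assumption is made beyond those of \cite{FK}. In particular the jump measures may be singular and of infinite activity. Part ii) shows that for $d=\infty$ the Wasserstein convergence of \cite{FK} cannot be improved to total variation for any choice of parameters. Infinite dimension alone does not explain this, since measure-valued branching processes with bounded drift can be exponentially ergodic in total variation \cite{Li21}. The difference comes from the geometry of $\Hp$, see Remark~\ref{rem:commutative}.

Karbach \cite{Kar23} obtained c\`adl\`ag versions of the processes as weak limits of finite-rank processes, together with their semimartingale characteristics. Our strong solutions rest on the fact that the jumps are weakly summable, although their norms need not be. We prove this by adapting an argument of Mayerhofer \cite{May12} for matrices so that it gives a dimension-free bound. The process is then built by thinning and Picard iteration, as in \cite{BM96}, with the order of the cone in place of a norm. For part i) we use the randomness of the jump times, an idea familiar from \cite{Yam83,Kul11,Sim11}. The finite-dimensional half of ii) is a by-product of i).

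The main new results are iii) and the singular half of ii). For Gaussian Ornstein-Uhlenbeck processes, questions of this kind are settled by the Feldman-H\'ajek theorem, see \cite{DZ96}. For jump processes on Banach spaces, sufficient conditions for successful coupling are given in \cite{WW13}. Our starting point is the classical principle that a measure on an infinite-dimensional space has few admissible translates \cite{Sud63,Fel66,Sko70}. Without state-dependent jumps, $p_t(x,\cdot)$ is a translate of $p_t(0,\cdot)$. If $\beta(t)$ is small, the translations by typical points must be bounded in the Cameron-Martin norm of a truncated covariance of $\pi$. But typical points have norm of order $\sqrt d$, and a bounded drift can shrink them only by a factor exponential in $t$.

With state-dependent jumps there is no translation. Infinitely many small jumps add an effective drift, which depends on the linear functional under observation and could cancel the memory of $x$. Means do not help, because they may be dominated by rare jumps that total variation does not see. The key step, Proposition~\ref{prop:linear}, constructs one invertible operator that describes the truncated means of all functionals at once. Its error is of order $d^{1/3}$, which is negligible against $\sqrt d$.

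\subsection{Applications and examples}

The pathwise construction places a covariance process and its stationary version on one probability space. Part i) shows that the covariances of finitely many forwards converge to the stationary covariance regime of \cite{FK} in total variation. By part iii), finite-rank approximations with bounded coefficients cannot mix uniformly in the rank. Finally, we consider the operator Barndorff-Nielsen--Shephard (BNS) model with unbounded drift, as in the heat-modulated models of \cite{Kar24}. We show that a stable drift allows ergodicity in total variation for some driving noise if and only if its semigroup is eventually Hilbert-Schmidt.

\subsection{Layout of the article}

Section~\ref{sec:prelim} recalls the class of processes. The main results are stated in Section~\ref{sec:main} and applied in Section~\ref{sec:appl}. Section~\ref{sec:proofs} contains their proofs. Appendix~\ref{app:id} gives an inequality for Poisson sums and Appendix~\ref{app:beta} a zero-one law for $\beta$.

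\section{Preliminaries: Affine processes on \texorpdfstring{$\Hp$}{the positive cone}}\label{sec:prelim}

We put $\Hpo=\Hp\setminus\{0\}$ and write $x\le y$ if $y-x\in\Hp$. The positive and negative parts of $x\in\cH$ are $x^{\pm}$, and $|x|=x^++x^-$. A linear map on $\cH$ is called \emph{positive} if it leaves $\Hp$ invariant. Since $\Hp$ is self-dual,
\begin{equation}\label{eq:cone}
0\le x\le y\ \Longrightarrow\ \norm{y-x}^2\le\norm{y}^2-\norm{x}^2,
\qquad
-y\le x\le y\ \Longrightarrow\ \norm{x}\le\norm{y}.
\end{equation}
Hence norm-bounded increasing sequences in $\Hp$ converge in norm, and $\norm{P}\le\norm{P'}$ whenever $P$ and $P'-P$ are positive maps. Vector-valued integrals are Pettis integrals. The image of a measure $Q$ under a map $\Pi$ is written $\Pi Q$. Laws on $\Hp$ are determined by their Laplace transforms \cite[Lemma A.1]{CKK22b}.

\subsection{Admissible parameters}

Let $\chi(\xi)=\xi\one_{\{\norm{\xi}\le1\}}$. The following is \cite[Definition 2.3]{CKK22a}.

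\begin{definition}\label{def:adm}
An \emph{admissible parameter set} $(b,B,m,\mu)$ consists of
\begin{enumerate}
\item a measure $m$ on $\Hpo$ with $\int\norm{\xi}^2m(\D\xi)<\infty$ for which $\int\chi\D m$ exists in $\cH$;
\item an element $b\in\cH$ such that $b_0\df b-\int\chi\D m\in\Hp$;
\item an $\Hp$-valued measure $\mu$ on $\Hpo$, for which we set $M(x,\D\xi)\df\norm{\xi}^{-2}\ip{x}{\mu(\D\xi)}$ and $\mu_*\df\mu(\Hpo)$;
\item an operator $B\in\cL(\cH)$ such that
\begin{equation}\label{eq:adm}
\int\ip{\chi(\xi)}{u}\,M(x,\D\xi)\le\ip{Bx}{u}\quad\text{for all }x,u\in\Hp\text{ with }\ip{x}{u}=0.
\end{equation}
\end{enumerate}
\end{definition}

We fix such a parameter set and write $\Theta(x,\D\xi)\df m(\D\xi)+M(x,\D\xi)$ for the jump intensity in the state $x$. The functions $F\colon\Hp\to\R$ and $R\colon\Hp\to\cH$ are defined by
\begin{equation}\label{eq:FR}
F(u)+\ip{x}{R(u)}=\ip{b+Bx}{u}-\int\big(\e^{-\ip{\xi}{u}}-1+\ip{\chi(\xi)}{u}\big)\Theta(x,\D\xi),\qquad x\in\Hp.
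\end{equation}
The operator $K_1x\df\int_{\{\norm{\xi}>1\}}\xi\,M(x,\D\xi)$ is positive with $\norm{K_1}\le\norm{\mu_*}$. Put $T_t\df\e^{t(B+K_1)}$. Following \cite{FK}, the process is called \emph{subcritical} under the next assumption, which gives $\norm{T_t}\to0$ exponentially fast.

\begin{assumptionA}
The spectrum of $B+K_1$ lies in the open left half-plane.
\end{assumptionA}

We use the following known results. Part i) is contained in \cite[Theorem 2.8, Proposition 4.7]{CKK22a} and part ii) in \cite[Theorem 3.1, Proposition 3.4]{FK}.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item There are Markov transition kernels $p_t(x,\cdot)$ on $\Hp$ with finite second moments that satisfy \eqref{eq:affine}, where $(\phi,\psi)$ is the unique $C^1$ solution in $\R_+\times\Hp$ of
\[
\partial_t\phi=F(\psi),\quad\phi(0,u)=0,\qquad\partial_t\psi=R(\psi),\quad\psi(0,u)=u.
\]
The kernels $q_t(z,\cdot)$ belonging to $(0,B,0,\mu)$ have Laplace transform $\e^{-\ip{z}{\psi(t,u)}}$ and mean $T_tz$.
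\item Under Assumption $\mathfrak A$ there is a unique invariant probability measure $\pi$. It has a finite second moment, and $p_t(x,\cdot)\to\pi$ weakly for every $x\in\Hp$.
\end{enumerate}
\end{theorem}

\subsection{Removing the compensation}

Condition \eqref{eq:adm} concerns orthogonal pairs only. On $\Hp$ it nevertheless controls all pairs. The proof is in Section~\ref{sec:fv}.

\begin{lemma}\label{lem:fv}
The formula $K_0x\df\int\chi(\xi)\,M(x,\D\xi)$ defines a positive operator on $\cH$ with $\norm{K_0}\le8\norm{B}$. With $A\df B-K_0$ and $K\df K_0+K_1$, the operators $S_t\df\e^{tA}$ and $T_t-S_t$ are positive for $t\ge0$.
\end{lemma}

Thus $T_t=\e^{t(A+K)}$ and $\norm{S_t}\le\norm{T_t}$, and \eqref{eq:FR} becomes
\begin{equation}\label{eq:FR2}
F(u)+\ip{x}{R(u)}=\ip{b_0+Ax}{u}+\int\big(1-\e^{-\ip{\xi}{u}}\big)\Theta(x,\D\xi).
\end{equation}
We set
\[
\omega\df\norm{A}+\norm{K}\le17\norm{B}+\norm{\mu_*},\qquad c_t\df\int_0^tS_sb_0\D s.
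\]
Under Assumption $\mathfrak A$ the limit $c\df\lim_{t\to\infty}c_t$ exists.

\section{Main results}\label{sec:main}

Fix an injective $w\in\Hp$ and put $\lambda\df\Theta(w,\cdot)$. This measure is $\sigma$-finite. If $\ip{w}{\mu(D)}=0$, then $\mu(D)=0$, so $\Theta(x,\cdot)\ll\lambda$ for every $x\in\Hp$. By Doob's theorem on densities of kernels \cite[V.58]{DM82} there is a Borel function $k\ge0$ with
\[
\Theta(x,\D\xi)=k(x,\xi)\,\lambda(\D\xi),\qquad x\in\Hp.
\]
On a filtered probability space satisfying the usual conditions, let $N$ be an $(\mathcal F_t)$-Poisson random measure on $(0,\infty)\times\Hpo\times(0,\infty)$ with intensity $\D s\,\lambda(\D\xi)\D r$. We consider the equation
\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^t(b_0+AX_s)\D s+\int_0^t\!\int_{\Hpo}\!\int_0^\infty\xi\,\one_{\{r\le k(X_{s-},\xi)\}}\,N(\D s,\D\xi,\D r).
\end{equation}
A \emph{solution} is an adapted c\`adl\`ag $\Hp$-valued process satisfying \eqref{eq:sde}. The last term is a series of positive operators. It converges in norm, but possibly not absolutely.

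\begin{theorem}\label{thm:sde}
Let $(b,B,m,\mu)$ be admissible.
\begin{enumerate}
\item For every square-integrable, $\mathcal F_0$-measurable $X_0$ in $\Hp$, equation \eqref{eq:sde} has a solution, unique up to indistinguishability. It is adapted to the completed filtration generated by $X_0$ and $N$, and it is Markov with the kernels $p_t(x,\cdot)$.
\item Any two such solutions $X,X'$ satisfy
\begin{equation}\label{eq:comparison}
\EE\big[\ip{X_t-X_t'}{u}^+\big]\le\big\langle T_t\,\EE[(X_0-X_0')^+],u\big\rangle,\qquad t\ge0,\ u\in\Hp.
\end{equation}
In particular, if $X_0\le X_0'$ almost surely, then almost surely $X_t\le X_t'$ for all $t$.
\end{enumerate}
\end{theorem}

For the rest of this section Assumption $\mathfrak A$ is in force. The long-time behavior is determined by the following subspace.

\begin{definition}\label{def:V}
The \emph{reachable subspace} $\cV$ is the smallest closed subspace of $\cH$ such that
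\begin{enumerate}[label=(\alph*)]
\item $A\cV\subseteq\cV$;
\item $\Theta(c,\cdot)$ is carried by $\cV$;
\item $M(z,\cdot)$ is carried by $\cV$ for every $z\in\cV\cap\Hp$.
\end{enumerate}
We write $d\df\dim\cV$.
\end{definition}

Lemma~\ref{lem:V} below shows that $c+\cV$ is the smallest closed affine subspace carrying $\pi$. Since $\pi$ is invariant, $\tv{p_t(x,\cdot)-\pi}$ and $\beta(t)$ are non-increasing in $t$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $(b,B,m,\mu)$ be admissible and satisfy Assumption $\mathfrak A$.
\begin{enumerate}
\item If $d<\infty$, then $\tv{p_t(x,\cdot)-\pi}\to0$ for $\pi$-almost every $x$, and $\beta(t)\to0$.
\item If $d=\infty$, then for $\pi$-almost every $x$ we have $p_t(x,\cdot)\perp\pi$ for all $t\ge0$. In particular $\beta\equiv1$.
\item If $\beta(t)\le10^{-8}$ for some $t\ge0$, then
\begin{equation}\label{eq:dimbound}
d\le\exp\big(150\,(1+\omega t)\big).
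\end{equation}
\end{enumerate}
\end{theorem}

The singularity in ii) cannot be detected by finitely many linear observations.

\begin{theorem}\label{thm:marginals}
Under the same assumptions, let $\Pi\colon\cH\to\R^n$ be a bounded linear map with $\Pi\cV=\R^n$. Then $\Pi\pi$ is absolutely continuous with respect to Lebesgue measure, and
\[
\lim_{t\to\infty}\tv{\Pi p_t(x,\cdot)-\Pi\pi}=0\qquad\text{for every }x\in\Hp.
\]
\end{theorem}

The condition $\Pi\cV=\R^n$ says that $\Pi\pi$ is not carried by a hyperplane, so it is necessary for absolute continuity.

\begin{corollary}\label{cor:noMT}
Let $d=\infty$. For $\pi\otimes\pi$-almost every $(x,x')$ we have $p_t(x,\cdot)\perp p_t(x',\cdot)$ for all $t$, so no coupling of the two processes coalesces with positive probability. Moreover, no skeleton chain $(X_{jh})_{j\ge0}$ is $\varphi$-irreducible.
\end{corollary}

\begin{proof}
If $p_t(x,D)=1$ and $\pi(D)=0$, then invariance gives $p_t(x',D)=0$ for $\pi$-almost every $x'$. This proves the first claim for integer $t$, and it follows for all $t$ by monotonicity. An irreducible chain with invariant law $\pi$ has a small set $C$ with $\pi(C)>0$, see \cite[Chapters 5 and 10]{MT09}. That is, $p_t(x,\cdot)\ge\zeta$ on $C$ for some $t$ and some measure $\zeta\ne0$. Then $\pi\ge\pi(C)\zeta$, which contradicts Theorem~\ref{thm:main} ii).
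\end{proof}

\begin{remark}\label{rem:commutative}
The dichotomy is false on commutative cones. Take $b_i>0$ with $\sum_ib_i<\infty$ and consider the independent diffusions
\[
\D X^i_t=(b_i-X^i_t)\D t+\sqrt{2X^i_t}\D W^i_t,\qquad i\in\N.
\]
They form an affine process on the positive cone of $\ell^1$ with bounded drift and an infinite-dimensional invariant law. By \cite[Theorem 4.3]{Li21},
\[
\tv{p_t(x,\cdot)-p_t(x',\cdot)}\le\frac{\norm{x-x'}_{\ell^1}}{\e^t-1}.
\]
The reason is that the descendants of the initial state die out in finite time. On $\Hp$ this is impossible: Lemma~\ref{lem:fv} and \eqref{eq:sde} give $X_t\ge S_tX_0$, and $S_t$ is invertible.
\end{remark}

\begin{remark}
We have not optimized the constants in \eqref{eq:dimbound}. We do not describe the exceptional set of starting points in Theorem~\ref{thm:main} ii), and we claim no rate in Theorem~\ref{thm:marginals}.
\end{remark}

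\begin{example}[L\'evy driven Ornstein-Uhlenbeck processes]\label{ex:OU}
If $\mu=0$, then $\cV$ is the closed span of $\{A^j\xi\colon j\ge0,\ \xi\in\supp m\}$. Hence a single jump size can already give $d=\infty$. So does compound Poisson noise with jumps $Z\otimes Z$, where $Z$ is Gaussian in $H$ with a covariance of infinite rank.

The logarithmic order in \eqref{eq:dimbound} is attained. Let $(e_i)$ be orthonormal in $H$ and put $X_t=\sum_{i\le d}2^{-i}X_t^i\,e_i\otimes e_i$. Here the $X^i$ are independent, decay at rate one, and have standard exponential jumps at rate one. Then $\omega=1$. Each $X^i$ has the standard exponential law $\mathcal E$ as its invariant law, and its transition kernel is $\delta_{\e^{-t}x}*(\e^{-t}\delta_0+(1-\e^{-t})\mathcal E)$. This is within $\e^{-t}(1+x)$ of $\mathcal E$ in total variation. Therefore $\beta(t)\le2d\,\e^{-t}$, which is below $10^{-8}$ at $t=\log d+20$.
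\end{example}

\section{Applications}\label{sec:appl}

\subsection{The stationary covariance regime}

In the stationary covariance regime of \cite[Section 4]{FK}, the covariance of the forward curve is an affine process with initial law $\pi$. By Theorem~\ref{thm:sde} it can be realized as the solution $X^\pi$ of \eqref{eq:sde} with $X_0^\pi\sim\pi$. If $X$ starts at $x$ and is driven by the same noise, then \eqref{eq:comparison} gives
\[
\EE\big|\ip{X_t-X^\pi_t}{u}\big|\le\big\langle T_t\,\EE|x-X_0^\pi|,|u|\big\rangle,\qquad u\in\cH,
\]
and the right-hand side decays exponentially.

Let $h_1,\dots,h_l\in H$ represent the evaluation of the curve at $l$ maturities, and let $\Pi x=(\ip{xh_i}{h_j}_H)_{i\le j}$ be the resulting covariance matrix. If $\Pi$ is non-degenerate in the sense of Theorem~\ref{thm:marginals}, then $\EE f(\Pi X_t)$ converges to its stationary value uniformly over all measurable pay-offs with $|f|\le1$. This includes discontinuous pay-offs such as digital options on variances and correlations. On the other hand, for $d=\infty$, arguments based on $\beta$-mixing or regeneration of the full covariance process are not available for calibration.

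\subsection{Finite-rank approximations}

Affine processes on $\Hp$ are computed through finite-rank approximations \cite{Kar23}. Their Wasserstein rates can be bounded independently of the dimension \cite{FK}. Their mixing times in total variation cannot.

\begin{corollary}
Consider a sequence of subcritical affine processes with $\omega_j\le\bar\omega$ whose invariant laws $\pi_j$ converge weakly. Suppose that the limit is not carried by a finite-dimensional affine subspace. Then $d_j\to\infty$, and
\[
\inf\{t\colon\beta_j(t)\le10^{-8}\}\ \ge\ \frac1{\bar\omega}\Big(\frac{\log d_j}{150}-1\Big)\longrightarrow\infty.
\]
\end{corollary}

\begin{proof}
The inequality is \eqref{eq:dimbound}. Suppose that $d_j\le l$ along a subsequence. Then $l+2$ independent samples from $\pi_j$ are almost surely affinely dependent. This is a closed condition, so it passes to the limit law. The support of that law then spans an affine subspace of dimension at most $l$, a contradiction.
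\end{proof}

\subsection{BNS models with unbounded drift}

In this subsection only, $(S_t)$ denotes an arbitrary positive, exponentially stable, strongly continuous semigroup on $\cH$. Given an $\Hp$-valued L\'evy process $L$, let $p_t(x,\cdot)$ be the law of $S_tx+Z_t$, where $Z_t=\int_0^tS_{t-s}\D L_s$.

\begin{proposition}\label{prop:BNS}
The following are equivalent.
\begin{enumerate}
\item For some $L$ there is a law $\pi$ with $\tv{p_t(x,\cdot)-\pi}\to0$ for every $x\in\Hp$.
\item For some $t_0>0$, the operator $S_{t_0}$ is Hilbert-Schmidt on $\cH$.
\item For some compound Poisson process $L$ with bounded jumps there are a law $\pi$ and $C,\delta>0$ with $\tv{p_t(x,\cdot)-\pi}\le C(1+\norm{x})\e^{-\delta t}$ for all $x\in\Hp$ and $t\ge0$.
\end{enumerate}
\end{proposition}

For the Lyapunov drift $S_tx=\e^{tG}x\e^{tG^*}$, condition ii) holds if and only if some $\e^{t_0G}$ is Hilbert-Schmidt on $H$. This is true for the Dirichlet Laplacian on a bounded interval and false for every bounded $G$.

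\begin{proof}
i) $\Rightarrow$ ii). The sets $\{x\in\Hp\colon\tv{p_j(x,\cdot)-p_j(0,\cdot)}\le1/10\}$, $j\in\N$, cover $\Hp$. They are closed because total variation is weakly lower semicontinuous. By Baire's theorem one of them contains a set $x_0+\{z\in\Hp\colon\norm{z}\le r\}$ with $r>0$. For such $z$, the laws of $Z_j+S_jz$ and $Z_j$ are within $1/5$ in total variation.

Choose $\varrho$ with $\PP(\norm{Z_j}>\varrho)\le1/10$, and let $\Sigma=\EE[Z_j\otimes Z_j;\norm{Z_j}\le\varrho]$, which is of trace class. Let $u\in\cH$ and $\sigma=\norm{\Sigma^{1/2}u}$. By Chebyshev's inequality, the event $|\ip{u}{Z_j}|\le4\sigma$ has probability greater than $4/5$. Hence the event $|\ip{u}{Z_j+S_jz}|\le4\sigma$ has probability greater than $3/5$. The two events intersect, so $|\ip{u}{S_jz}|\le8\sigma$. Splitting a general $z$ into $z^\pm$ gives $\norm{S_j^*u}\le16r^{-1}\norm{\Sigma^{1/2}u}$. Thus $S_j$ is Hilbert-Schmidt.

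ii) $\Rightarrow$ iii). Put $t_1=4t_0$. As a product of four Hilbert-Schmidt operators, $S_{t_1}$ has a singular value decomposition $\sum_i\sigma_i\ip{\cdot}{w_i}v_i$ with $\sum_i\sigma_i^{1/2}<\infty$. Let $\theta_i$ be independent and uniform on $[-1,1]$. Let $L$ jump at rate one, with jumps distributed as
\[
\xi=\sum_i\sigma_i^{1/2}\big(|v_i|+\theta_iv_i\big)\in\Hp.
\]
Adding $S_{t_1}z$ to $\xi$ shifts $\theta_i$ by $\sigma_i^{1/2}\ip{z}{w_i}$. So it changes the law of $\xi$ by at most $\sum_i\sigma_i^{1/2}|\ip{z}{w_i}|\le C\norm{z}$ in total variation.

As in \cite{Wan11}, we let one jump absorb the difference of two starting points. Condition on all jump times, and on all jump sizes except that of the last jump before $t$, at time $s$ say. If $s\ge t/2+t_1$, the conditional laws of the processes started at $x$ and $x'$ are within $C\norm{S_{s-t_1}(x-x')}$. The probability that there is no such jump is at most $\e^{-(t/2-t_1)}$. Hence
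\[
\tv{p_t(x,\cdot)-p_t(x',\cdot)}\le C\big(1+\norm{x-x'}\big)\e^{-\delta t}
\]
for suitable $C,\delta>0$. The law $\pi$ of $\int_0^\infty S_s\D L_s$ is invariant and has a finite first moment. Integrating over $x'$ with respect to $\pi$ gives iii), which clearly implies i).
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:fv}}\label{sec:fv}

Fix $\eps>0$ and consider the bounded bilinear form
\[
\Gamma(x,u)=\int_{\{\eps<\norm{\xi}\le1\}}\ip{\xi}{u}\,M(x,\D\xi).
\]
It is non-negative on $\Hp\times\Hp$. By \eqref{eq:adm} it is at most $\norm{B}\norm{x}\norm{u}$ on orthogonal pairs in $\Hp$.

Let $x,u\in\Hp$ have finite rank, and let $E$ be the span of their ranges. Choose $J\in\cL(H)$ mapping $E$ isometrically into $E^\perp$. For $y\in\{x,u\}$ put
\[
y'=JyJ^*,\qquad\tilde y=Jy+yJ^*,\qquad y_{(\pm)}=y+y'\pm\tilde y=(I\pm J)y(I\pm J)^*.
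\]
The subspaces $(I+J)E$ and $(I-J)E$ are orthogonal. Therefore $(x_{(+)},u_{(-)})$, $(x_{(-)},u_{(+)})$, $(x,u')$ and $(x',u)$ are orthogonal pairs in $\Hp$. Moreover, $\norm{y'}=\norm{y}$ and $\norm{y_{(\pm)}}=2\norm{y}$. By bilinearity,
\begin{equation}\label{eq:polar}
\Gamma(x+x',u+u')=\tfrac12\Gamma(x_{(+)},u_{(-)})+\tfrac12\Gamma(x_{(-)},u_{(+)})+\Gamma(\tilde x,\tilde u).
\end{equation}

Let $f,f',\tilde f$ be the densities of $\ip{x}{\mu},\ip{x'}{\mu},\ip{\tilde x}{\mu}$ with respect to $\ip{x+x'}{\mu}$. For every real $\theta$ we have $y+\theta\tilde y+\theta^2y'=(I+\theta J)y(I+\theta J)^*\ge0$. Hence $\tilde f^2\le4ff'$ almost everywhere, and $\ip{\xi}{\tilde u}^2\le4\ip{\xi}{u}\ip{\xi}{u'}$. It follows that
\[
|\tilde f(\xi)\ip{\xi}{\tilde u}|\le2f(\xi)\ip{\xi}{u'}+2f'(\xi)\ip{\xi}{u},
\]
and so $\Gamma(\tilde x,\tilde u)\le2\Gamma(x,u')+2\Gamma(x',u)$. With \eqref{eq:polar} this yields
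\[
\Gamma(x,u)\le\Gamma(x+x',u+u')\le8\norm{B}\norm{x}\norm{u}.
\]
By continuity the bound holds on $\Hp\times\Hp$. It extends to $\cH\times\cH$ because $|\Gamma(x,u)|\le\Gamma(|x|,|u|)$. Letting $\eps\downarrow0$ proves the statement about $K_0$.

Now \eqref{eq:adm} reads $\ip{Ax}{u}\ge0$ for orthogonal $x,u\in\Hp$. The positivity of $S_t$ follows by a standard argument, cf.\ \cite{EH79}. The function $y\mapsto\frac12\norm{y^-}^2$ is $C^1$ with gradient $-y^-$. So for $y_t=S_tx$ with $x\in\Hp$,
\[
\tfrac{\D}{\D t}\tfrac12\norm{y_t^-}^2=-\ip{Ay_t^+}{y_t^-}+\ip{Ay_t^-}{y_t^-}\le\norm{A}\norm{y_t^-}^2,
\]
and $y_t^-=0$ by Gronwall's lemma. Finally, all terms of the Dyson-Phillips series of $T_t=\e^{t(A+K)}$ are positive, and its first term is $S_t$. \qed

\subsection{Proof of Theorem~\ref{thm:sde}}

With $b_1\df\int\xi\,m(\D\xi)$ we have, for $x\in\Hp$,
\begin{equation}\label{eq:jumpmoments}
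\int\xi\,\Theta(x,\D\xi)=b_1+Kx,\qquad\int\norm{\xi}^2\,\Theta(x,\D\xi)=\int\norm{\xi}^2m(\D\xi)+\ip{x}{\mu_*}.
\end{equation}
We say that a process $Z$ \emph{accepts} an atom $(s,\xi,r)$ of $N$ if $r\le k(Z_s,\xi)$.

\begin{lemma}\label{lem:sums}
Let $Z$ be a predictable $\Hp$-valued process with $\int_0^T\EE\norm{Z_s}^2\D s<\infty$ for all $T$. Let $(s_i,\xi_i,r_i)$ be the atoms of $N$ in a predictable subset of $\{r\le k(Z_s,\xi)\}$. Then
\[
J_t=\sum_{s_i\le t}\xi_i\qquad\text{and}\qquad I_t=\sum_{s_i\le t}S_{t-s_i}\xi_i
\]
converge almost surely in norm, locally uniformly in $t$. Moreover, for $t\le T$,
\[
\EE\sup_{s\le t}\norm{I_s}^2\le\e^{2\norm{A}t}\,\EE\norm{J_t}^2\le C_T\Big(1+\int_0^t\EE\norm{Z_s}^2\D s\Big).
\]
\end{lemma}

\begin{proof}
Let $J^\eps$ and $I^\eps$ be the finite sums over $\norm{\xi_i}>\eps$. By \eqref{eq:jumpmoments}, the compensator of $J_t^\eps$ lies between $0$ and $\int_0^t(b_1+KZ_s)\D s$. The compensated sum has second moment at most $\EE\int_0^t\int\norm{\xi}^2\Theta(Z_s,\D\xi)\D s$. This gives the bound for $\EE\norm{J^\eps_t}^2$, uniformly in $\eps$. Since $J_t^\eps$ increases as $\eps\downarrow0$, it converges by \eqref{eq:cone}. The convergence is locally uniform because $0\le J_s-J_s^\eps\le J_t-J_t^\eps$ for $s\le t$. The claims about $I$ follow from
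\begin{equation}\label{eq:IJ}
I^\eps_t=J^\eps_t+\int_0^tAS_{t-s}J^\eps_s\D s.\qedhere
\end{equation}
\end{proof}

By \eqref{eq:IJ}, equation \eqref{eq:sde} is equivalent to $X_t=S_tX_0+c_t+I_t$, where $I$ is formed from the atoms accepted by $X_-$. We use repeatedly that $x\le x'$ implies $k(x,\cdot)\le k(x',\cdot)$ $\lambda$-almost everywhere, and that a predictable set with vanishing compensator almost surely contains no atom of $N$.

\emph{Existence.} Let $X^0=0$ and $X_t^{j+1}=S_tX_0+c_t+I^j_t$, where $I^j$ and $J^j$ are formed from the atoms accepted by $X^j_-$. By induction, these sets of atoms increase with $j$ almost surely, and so do the processes $X^j$. By Lemma~\ref{lem:sums}, the functions $u_j(t)=\EE\sup_{s\le t}\norm{X_s^j}^2$ satisfy $u_{j+1}(t)\le C+C\int_0^tu_j(s)\D s$ on $[0,T]$. Hence they are bounded uniformly in $j$, and so is $\EE\norm{J_T^j}^2$.

It follows that $J^j_T$ converges almost surely. Since $J^l-J^j$ is increasing in time for $l\ge j$, the convergence is uniform on $[0,T]$. By \eqref{eq:IJ}, $X^j$ converges locally uniformly to a c\`adl\`ag process $X$. Moreover, $k(X^j_{s-},\cdot)\uparrow k(X_{s-},\cdot)$ $\lambda$-almost everywhere. So the atoms accepted at some stage are almost surely those accepted by $X_-$. Thus $X$ is a solution, and it is adapted to the completed filtration generated by $X_0$ and $N$.

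\emph{Comparison and uniqueness.} Let $X$ and $X'$ be solutions. Stopping them when they leave a large ball, and applying Lemma~\ref{lem:sums} and Gronwall's lemma, shows that they have locally bounded second moments. Put $z=(X_0-X_0')^+$ and
\[
\Delta_t=S_tz+\sum_{s_i\le t}S_{t-s_i}\xi_i,
\]
where the sum runs over the atoms accepted by $X_-$ but not by $X'_-$. Then $X_t-X_t'\le\Delta_t$ and $0\le\Delta_t\le S_tz+X_t$. The first inequality gives $\Theta(X_{s-},\cdot)\le\Theta(X'_{s-},\cdot)+M(\Delta_{s-},\cdot)$. Hence the atoms in the sum have intensity
\[
\big(k(X_{s-},\xi)-k(X'_{s-},\xi)\big)^+\lambda(\D\xi)\le M(\Delta_{s-},\D\xi).
\]
Taking expectations, we obtain
\[
\EE\Delta_t\le S_t\EE z+\int_0^tS_{t-s}K\,\EE\Delta_s\D s
\]
in the order of $\Hp$. All operators here are positive and $\EE\Delta$ is locally bounded, so the inequality can be iterated. The result is the Dyson-Phillips series, that is, $\EE\Delta_t\le T_t\EE z$. This proves \eqref{eq:comparison}. If $z=0$, then $\Delta_t=0$ almost surely, and $X\le X'$ by right-continuity. Exchanging the roles of $X$ and $X'$ gives uniqueness.

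\emph{The law of $X$.} Fix $t$ and $u\in\Hp$, and let $Y_s=\phi(t-s,u)+\ip{X_s}{\psi(t-s,u)}$ for $s\le t$. We integrate by parts, first for the finite sums $J^\eps$, and then let $\eps\downarrow0$. By \eqref{eq:FR2},
\[
Y_s=Y_0+\sum_{s_i\le s}\ip{\xi_i}{\psi(t-s_i,u)}-\int_0^s\!\int\big(1-\e^{-\ip{\xi}{\psi(t-r,u)}}\big)\Theta(X_r,\D\xi)\D r.
\]
By the chain rule for processes of finite variation, $\e^{-Y}$ is a local martingale. It is bounded, hence a martingale. Therefore $\EE[\e^{-\ip{X_t}{u}}\mid\mathcal F_s]=\e^{-Y_s}$, and $X$ is Markov with the kernels $p_t$. \qed

\subsection{The L\'evy measures}

From now on Assumption $\mathfrak A$ holds. Call a measure $L$ on $\Hpo$ \emph{summable} if $\int\norm{y}^2L(\D y)<\infty$ and $\int\ip{y}{u}L(\D y)<\infty$ for all $u\in\Hp$. As in Lemma~\ref{lem:sums}, the atoms $y_i$ of a Poisson random measure with such an intensity can be summed in norm. For $z\in\cH$ we write $\Poi(z,L)$ for the law of $z+\sum_iy_i$.

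Theorem~\ref{thm:sde} applies to $(0,B,0,\mu)$. The resulting process started at $\xi$ dominates $S_r\xi$ at time $r$, so $q_r(\xi,\{0\})=0$ for $\xi\ne0$. Define
\begin{align*}
L_t(z,\cdot)&\df\int_0^t\!\int q_r(\xi,\cdot)\,M(S_{t-r}z,\D\xi)\D r,\\
\nu_t&\df\int_0^t\!\int q_r(\xi,\cdot)\,\Theta(c_{t-r},\D\xi)\D r,\qquad
\nu\df\int_0^\infty\!\!\int q_r(\xi,\cdot)\,\Theta(c,\D\xi)\D r.
\end{align*}
The next lemma is the usual cluster decomposition of a branching process, cf.\ \cite{Li11}.

\begin{lemma}\label{lem:LK}
These measures are summable, $\nu_t\uparrow\nu$, and
\[
q_t(z,\cdot)=\Poi\big(S_tz,L_t(z,\cdot)\big),\quad p_t(x,\cdot)=\Poi\big(c_t+S_tx,\,\nu_t+L_t(x,\cdot)\big),\quad\pi=\Poi(c,\nu).
\]
Moreover, $\int y\,L_t(z,\D y)=(T_t-S_t)z$ and
\begin{align}
L_{t+h}(z,\cdot)&=L_t(S_hz,\cdot)+\int q_t(y,\cdot)\,L_h(z,\D y),\label{eq:cocycle}\\
\nu^{(s)}\df\int q_s(z,\cdot)\,\nu(\D z)&=\int_s^\infty\!\!\int q_r(\xi,\cdot)\,\Theta(c,\D\xi)\D r.\label{eq:tail}
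\end{align}
\end{lemma}

\begin{proof}
Let $x_s=c_s+S_sx$. By \eqref{eq:FR2}, the derivative of $r\mapsto\phi(r,u)+\ip{x_{t-r}}{\psi(r,u)}$ equals
\[
\int\big(1-\e^{-\ip{\xi}{\psi(r,u)}}\big)\Theta(x_{t-r},\D\xi)=\iint\big(1-\e^{-\ip{y}{u}}\big)q_r(\xi,\D y)\,\Theta(x_{t-r},\D\xi).
\]
Integrating over $[0,t]$ gives the claimed Laplace transform of $p_t(x,\cdot)$. The case $b=0$, $m=0$ gives that of $q_t(z,\cdot)$. Since $c_t\uparrow c$, we have $\nu_t\uparrow\nu$, and Theorem~\ref{thm:known} ii) gives the Laplace transform of $\pi$.

Now suppose that a law with finite second moment has Laplace exponent $\ip{z}{u}+\int(1-\e^{-\ip{y}{u}})L(\D y)$. Differentiating twice along rays at the origin shows that its mean is $z+\int y\,L(\D y)$ and its covariance is $\int y\otimes y\,L(\D y)$. Hence $L$ is summable and the law is $\Poi(z,L)$. This also gives the formula for $\int y\,L_t(z,\D y)$. Finally, \eqref{eq:cocycle} and \eqref{eq:tail} follow from the definitions and the Chapman-Kolmogorov equation for $q$.
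\end{proof}

Below, $C_0=1000$ is the constant of Lemma~\ref{lem:id}. For $u\in\cH$ let $D_u=\{y\colon\ip{u}{y}\ne0\}$.

\begin{lemma}\label{lem:V}
We have $\nu(D_u)=0$ if $u\perp\cV$, and $\nu(D_u)=\infty$ otherwise. Moreover, $A\cV=\cV$, and $c+\cV$ is the smallest closed affine subspace carrying $\pi$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:star}
q_s(z,D_u)<C_0^{-1}\quad\Longrightarrow\quad L_s(z,D_u)\le C_0\,q_s(z,D_u)\ \text{ and }\ \ip{u}{S_sz}=0.
\end{equation}
Indeed, apply Lemma~\ref{lem:id} to $q_s(z,\cdot)$ with $\Lambda=\theta\ip{u}{\cdot}$. It gives $\fa+\fm^2\le C_0\,q_s(z,D_u)$ for all $\theta>0$. As $\theta\to\infty$ we have $\fa\uparrow L_s(z,D_u)$, which is therefore finite. Then $\fm=\theta\ip{u}{S_sz}+O(1)$, and \eqref{eq:star} follows. Together with \eqref{eq:tail} this yields
\begin{equation}\label{eq:markov}
\nu\big(\{z\colon\ip{u}{S_sz}\ne0\}\big)\le C_0\,\nu^{(s)}(D_u)\le C_0\,\nu(D_u).
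\end{equation}

Suppose that $\nu(D_u)<\infty$. Then $\nu^{(s)}(D_u)\to0$ as $s\to\infty$. For $z\in D_u$ the analytic function $s\mapsto\ip{u}{S_sz}$ has only isolated zeros. By Fubini's theorem and \eqref{eq:markov},
\[
\nu(D_u)\le\int_j^{j+1}\nu\big(\{z\colon\ip{u}{S_sz}\ne0\}\big)\D s\longrightarrow0\qquad(j\to\infty).
\]
Thus $\nu(D_u)\in\{0,\infty\}$. The value is zero if and only if $u$ is orthogonal to the closed span $\cW$ of $\supp\nu$. By \eqref{eq:markov}, $S_s\cW\subseteq\cW$ for $s\ge0$. Hence $\cW$ is invariant under $A$, under $S_s$ for all real $s$, and under $A^{-1}=-\int_0^\infty S_s\D s$. In particular $A\cW=\cW$.

It remains to show that $\cW=\cV$. Applying \eqref{eq:star} to a dense sequence in $\cW^\perp$, we find that
\begin{equation}\label{eq:inW}
q_r(\xi,\cW)=1\quad\Longrightarrow\quad\xi\in\cW\ \text{ and }\ L_r(\xi,\cdot)\text{ is carried by }\cW.
\end{equation}
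Since $\nu$ is carried by $\cW$, the definition of $\nu$ and \eqref{eq:inW} show that $\Theta(c,\cdot)$ is carried by $\cW$. By \eqref{eq:tail}, $q_1(z,\cW)=1$ for $\nu$-almost every $z$, so $L_1(z,\cdot)$ is carried by $\cW$. By the definition of $L_1$ and \eqref{eq:inW}, it follows that $\ip{S_{1-r}z}{\mu(\Hpo\setminus\cW)}=0$ for almost every $r\in(0,1)$. Letting $r\uparrow1$ gives $\ip{z}{\mu(\Hpo\setminus\cW)}=0$ for $\nu$-almost every $z$, and hence for all $z\in\cW$. So $\cW$ has the properties (a)--(c) of Definition~\ref{def:V}, and $\cV\subseteq\cW$.

Conversely, let $\xi\in\cV\cap\Hp$. By (a) and (c), the Picard iterates for $(0,B,0,\mu)$ started at $\xi$ stay in $\cV$. Thus $q_r(\xi,\cV)=1$, and by (b) the measure $\nu$ is carried by $\cV$. Hence $\cW=\cV$. The last assertion follows because $\pi=\Poi(c,\nu)$ has covariance $\int y\otimes y\,\nu(\D y)$, whose kernel is $\cV^\perp$.
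\end{proof}

\subsection{Proof of Theorem~\ref{thm:marginals}}

\emph{Step 1.} We claim that for every Lebesgue null set $D\subseteq\R^n$,
\begin{equation}\label{eq:jac}
\nu^{\otimes n}\Big(\Big\{(y_1,\dots,y_n)\colon\det(\Pi Ay_1,\dots,\Pi Ay_n)\ne0,\ \sum_{i}\Pi y_i\in D\Big\}\Big)=0.
\end{equation}
Fix $\xi_1,\dots,\xi_n\in\Hpo$, and let $Y^1,\dots,Y^n$ be independent solutions for $(0,B,0,\mu)$ started at these points. Since $|\ip{u}{\xi}|\le\ip{|u|}{\xi}$, the jumps of $\Pi Y^i$ are absolutely summable on bounded intervals. A pure jump function of finite variation has derivative zero almost everywhere. So by \eqref{eq:sde}, $r\mapsto\Pi Y^i_r$ has derivative $\Pi AY_r^i$ at almost every $r$.

Consequently $\Phi(r_1,\dots,r_n)=\sum_i\Pi Y^i_{r_i}$ is differentiable almost everywhere, with Jacobian $\det(\Pi AY^1_{r_1},\dots,\Pi AY^n_{r_n})$. The set on which $\Phi$ is differentiable is a countable union of sets on which it is Lipschitz \cite[3.1.8]{Fed69}. By the area formula \cite[3.2.5]{Fed69}, the Jacobian vanishes almost everywhere on $\Phi^{-1}(D)$. Taking expectations and integrating against $\Theta(c,\cdot)^{\otimes n}$ proves \eqref{eq:jac}.

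\emph{Step 2.} Let $(y_i)$ be the atoms of a Poisson random measure with intensity $\nu$. We claim that the vectors $\Pi Ay_i$ span $\R^n$ almost surely. By Lemma~\ref{lem:V} we have $\Pi A\cV=\R^n$, so $\nu(\{y\colon v\cdot\Pi Ay\ne0\})=\infty$ for every $v\ne0$. Split the atoms into $n$ independent Poisson families with intensity $\nu/n$. Given one vector from each of the first $j<n$ families, the next family almost surely contains a vector outside their span. This proves the claim.

For $\eta>0$ let $Q_\eta$ be the law of the finite sum $\sum_{\norm{y_i}>\eta}\Pi y_i$. Let $\eps_\eta$ be the probability that the corresponding vectors $\Pi Ay_i$ do not span $\R^n$. Then $\eps_\eta\to0$ as $\eta\downarrow0$. Given their number, the atoms with $\norm{y_i}>\eta$ are independent with law proportional to $\nu$ on that set. Apply \eqref{eq:jac} to each choice of $n$ of them, conditionally on the others. It follows that the singular part of $Q_\eta$ has mass at most $\eps_\eta$. Since $\Pi\pi=Q_\eta*Q_\eta'$ for some law $Q'_\eta$, the measure $\Pi\pi$ is absolutely continuous.

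\emph{Step 3.} By Lemma~\ref{lem:LK} we can write $\Pi p_t(x,\cdot)=Q_{\eta,t}*Q'_{\eta,t}$, where $Q_{\eta,t}$ is defined like $Q_\eta$ with $\nu_t$ in place of $\nu$. We have
\[
\tv{Q_{\eta,t}-Q_\eta}\le(\nu-\nu_t)(\{\norm{y}>\eta\})\longrightarrow0\qquad(t\to\infty).
\]
The characteristic function of $Q_\eta$ has no zeros, so Theorem~\ref{thm:known} ii) shows that $Q'_{\eta,t}\to Q'_\eta$ weakly. This implies $f*Q'_{\eta,t}\to f*Q'_\eta$ in $L^1(\R^n)$ for every integrable $f\ge0$. For continuous $f$ with compact support this is Scheff\'e's lemma, and the general case follows by density. Take for $f$ the density of the absolutely continuous part of $Q_\eta$. We obtain $\limsup_{t\to\infty}\tv{\Pi p_t(x,\cdot)-\Pi\pi}\le\eps_\eta$, and we let $\eta\downarrow0$. \qed

\subsection{A simultaneous linearization of the truncated means}

On any Hilbert space let
\[
g(w)=\min\{1,\norm{w}^2\},\qquad\tau(w)=\frac{w}{\max\{1,\norm{w}\}}.
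\]
For a bounded linear map $\Lambda$ from $\cH$ into a separable Hilbert space, and for $z\in\Hp$, put
\begin{align*}
\fa_t^\Lambda(z)&=\int g(\Lambda y)\,L_t(z,\D y),&\fm_t^\Lambda(z)&=\Lambda S_tz+\int\tau(\Lambda y)\,L_t(z,\D y),\\
\gamma_t^\Lambda(z)&=\int g(\Lambda y)\,q_t(z,\D y),&\fe_t^\Lambda(z)&=\int\tau(\Lambda y)\,q_t(z,\D y).
\end{align*}
By Lemmas~\ref{lem:LK} and~\ref{lem:id} these quantities satisfy $\norm{\fe}\le\gamma^{1/2}$ and
\begin{equation}\label{eq:small}
\gamma<C_0^{-1}\quad\Longrightarrow\quad\fa+\norm{\fm}^2\le C_0\gamma\ \text{ and }\ \norm{\fe-\fm}\le3C_0\gamma.
\end{equation}

For a linear functional $\ell$, the truncated mean $\fm_t^\ell(z)$ is additive in $z$ but not linear in $\ell$. The next proposition replaces it by a bilinear expression. What matters is that $U$ does not depend on $v$, that it is bounded below, and that the error is $o(\rho)$.

\begin{proposition}\label{prop:linear}
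Let $t\ge0$ and $n\in\N$ satisfy $\omega t\le n/3$. Let $\Lambda\in\cL(\cH)$ and $\rho>C_0^{3/2}$. There is an operator $U\in\cL(\cH)$ with $\norm{Uz}\ge2^{-n}\norm{z}$ for all $z\in\cH$ and with the following property. For every unit vector $v\in\cH$, the functional $\ell=\rho\ip{v}{\Lambda\,\cdot\,}$ satisfies
\begin{equation}\label{eq:linear}
\big|\fm_t^\ell(z)-\ell(Uz)\big|\le2(2C_0)^{n+1}\rho^{2/3}\big(\fa_t^\ell(z)+\fa_t^\Lambda(z)\big),\qquad z\in\Hp.
\end{equation}
\end{proposition}

\begin{proof}
Let $h=t/n$ and $\delta=\rho^{-2/3}<C_0^{-1}$. In the four quantities above we write the index $j$ for the time $jh$.

\emph{Step 1: Construction of $U$.} For $0\le j<n$ let
\[
E_j=\{y\in\Hp\colon\gamma_j^\Lambda(y)\le\delta\},\qquad O_jz=S_hz+\int_{E_j}y\,L_h(z,\D y).
\]
The map $O_j-S_h$ extends to a positive linear map on $\cH$, which is dominated by $T_h-S_h$ by Lemma~\ref{lem:LK}. Expanding the exponentials gives
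\[
\norm{O_j-I}\le\norm{S_h-I}+\norm{T_h-S_h}\le\big(\e^{\norm{A}h}-1\big)+\big(\e^{\omega h}-\e^{\norm{A}h}\big)\le\e^{1/3}-1<\tfrac12.
\]
Put $U_0=I$, $U_{j+1}=U_jO_j$ and $U=U_n$. Then $\norm{Uz}\ge2^{-n}\norm{z}$.

Let $\Xi$ stand for $\Lambda$ or $\ell$, and let $r_j^\Xi(z)=\fm_j^\Xi(z)-\Xi U_jz$. Then $r_0^\Xi=0$, and \eqref{eq:cocycle} gives
\begin{align}
\fa_{j+1}^\Xi(z)&=\fa_j^\Xi(S_hz)+\int\gamma_j^\Xi(y)\,L_h(z,\D y),\label{eq:reca}\\
r_{j+1}^\Xi(z)&=r_j^\Xi(S_hz)+\int f_j^\Xi(y)\,L_h(z,\D y),\label{eq:recr}
\end{align}
where
\[
f_j^\Xi(y)=\begin{cases}\fe_j^\Xi(y)-\Xi U_jy=\fe_j^\Xi(y)-\fm_j^\Xi(y)+r_j^\Xi(y),&y\in E_j,\\[2pt]\fe_j^\Xi(y),&y\notin E_j.\end{cases}
\]

\emph{Step 2: The map $\Lambda$.} Let $\alpha_j=(2C_0)^j\delta^{-1/2}$, so that $\alpha_j\ge3$. We show by induction that
\begin{equation}\label{eq:vector}
\norm{r_j^\Lambda(z)}\le\alpha_j\,\fa_j^\Lambda(z),\qquad z\in\Hp.
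\end{equation}
Assume this for $j$. If $y\in E_j$, then \eqref{eq:small} applies and
\[
\norm{f_j^\Lambda(y)}\le(3C_0+\alpha_jC_0)\gamma_j^\Lambda(y)\le\alpha_{j+1}\gamma_j^\Lambda(y).
\]
If $y\notin E_j$, then $\norm{f_j^\Lambda(y)}\le\gamma_j^\Lambda(y)^{1/2}\le\delta^{-1/2}\gamma_j^\Lambda(y)$. Comparing \eqref{eq:recr} with \eqref{eq:reca} gives \eqref{eq:vector} for $j+1$.

As a consequence of \eqref{eq:small} and \eqref{eq:vector}, every $y\in E_j$ satisfies
\begin{equation}\label{eq:kept}
\norm{\Lambda U_jy}\le\norm{\fm_j^\Lambda(y)}+\alpha_j\fa_j^\Lambda(y)\le(C_0\delta)^{1/2}+\alpha_jC_0\delta\le(2C_0)^{j+1}\delta^{1/2}.
\end{equation}

\emph{Step 3: The functional $\ell$.} Let $\kappa_j=2(2C_0)^{j+1}\rho^{2/3}$. We show by induction that
\begin{equation}\label{eq:scalar}
|r_j^\ell(z)|\le\kappa_j\big(\fa_j^\ell(z)+\fa_j^\Lambda(z)\big),\qquad z\in\Hp.
\end{equation}
Assume this for $j$. By \eqref{eq:reca} and \eqref{eq:recr} it suffices to prove that $|f_j^\ell|\le\kappa_{j+1}(\gamma_j^\ell+\gamma_j^\Lambda)$. There are three cases.
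\begin{itemize}
\item Let $y\notin E_j$. Then $|f_j^\ell(y)|\le1\le\delta^{-1}\gamma_j^\Lambda(y)\le\kappa_j\gamma_j^\Lambda(y)$.
\item Let $y\in E_j$ and $\gamma_j^\ell(y)<C_0^{-1}$. Then \eqref{eq:small} applies to both $\ell$ and $\Lambda$, and
\[
|f_j^\ell(y)|\le3C_0\gamma_j^\ell(y)+\kappa_jC_0\big(\gamma_j^\ell(y)+\gamma_j^\Lambda(y)\big).
\]
\item Let $y\in E_j$ and $\gamma_j^\ell(y)\ge C_0^{-1}$. Then \eqref{eq:kept} and $\rho\delta^{1/2}=\rho^{2/3}$ give
\[
|f_j^\ell(y)|\le1+\rho\norm{\Lambda U_jy}\le\kappa_j\le C_0\kappa_j\gamma_j^\ell(y).
\]
\end{itemize}
Since $\kappa_{j+1}=2C_0\kappa_j$ and $\kappa_j\ge3$, the required bound holds in each case. For $j=n$, inequality \eqref{eq:scalar} is \eqref{eq:linear}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with iii). Let $\eps=1/4000$, and suppose that $\beta(t)\le10^{-8}\le\eps^2$. By Markov's inequality, the set
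\[
\cG=\{x\in\Hp\colon\tv{p_t(x,\cdot)-\pi}\le\eps\}
\]
has $\pi(\cG)\ge1-\eps$. Let $\bar x$ and $\Sigma$ be the mean and the covariance operator of $\pi(\cdot\mid\cG)$. Denote the eigenvalues of $\Sigma$ by $\sigma_1\ge\sigma_2\ge\dots$, and for $\eta>0$ put
\[
d_\eta=\Tr\big(\Sigma(\Sigma+\eta)^{-1}\big)=\sum_i\frac{\sigma_i}{\sigma_i+\eta}<\infty.
\]
Let $n=\lfloor3\omega t\rfloor+1$. We shall prove that
\begin{equation}\label{eq:goal}
d_\eta\le4000^{6n+12}\qquad\text{for every }\eta>0.
\end{equation}
We may assume that $d_\eta>C_0^3$. Apply Proposition~\ref{prop:linear} with
\[
\Lambda=(\eps/d_\eta)^{1/2}(\Sigma+\eta)^{-1/2},\qquad\rho=d_\eta^{1/2}.
\]
Denote the resulting operator by $U$, and put $\kappa=2(2C_0)^{n+1}\rho^{2/3}$.

\emph{Step 1: An upper bound.} Let $v$ be a unit vector, $\ell=\rho\ip{v}{\Lambda\,\cdot\,}$ and $\Xi\in\{\Lambda,\ell\}$. The normalization is such that $\int\norm{\Xi(y-\bar x)}^2\pi(\D y\mid\cG)\le\eps$ in both cases. Since $0\le g\le1$, we get $\int g(\Xi(y-\bar x))\,\pi(\D y)\le2\eps$. Therefore
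\[
\int g\big(\Xi(y-\bar x)\big)\,p_t(x,\D y)\le3\eps<C_0^{-1},\qquad x\in\cG.
\]
Apply Lemma~\ref{lem:id} to $\Poi(c_t+S_tx-\bar x,\,\nu_t+L_t(x,\cdot))$. It yields
\[
\fa_t^\Lambda(x)\le1,\qquad\fa_t^\ell(x)\le1,\qquad|\fm_t^\ell(x)+w|\le1,\qquad x\in\cG,
\]
where $w=\ell(c_t-\bar x)+\int\tau(\ell(y))\,\nu_t(\D y)$ does not depend on $x$. By \eqref{eq:linear}, all $x,x'\in\cG$ satisfy
\[
\rho\,\big|\ip{v}{\Lambda U(x-x')}\big|\le2+4\kappa\le5\kappa.
\]
As $U$ does not depend on $v$, we conclude that $\norm{\Lambda U(x-x')}\le10(2C_0)^{n+1}d_\eta^{-1/6}$. We square this inequality and integrate $x$ and $x'$ independently against $\pi(\cdot\mid\cG)$. This gives
\begin{equation}\label{eq:upper}
\frac{2\eps}{d_\eta}\Tr\big((\Sigma+\eta)^{-1}U\Sigma U^*\big)\le100\,(2C_0)^{2n+2}d_\eta^{-1/3}.
\end{equation}

\emph{Step 2: A lower bound.} Let $\sigma_1'\ge\sigma_2'\ge\dots$ be the eigenvalues of $U\Sigma U^*$. They are also those of $\Sigma^{1/2}U^*U\Sigma^{1/2}\ge4^{-n}\Sigma$, so $\sigma_i'\ge4^{-n}\sigma_i$. Write $(\Sigma+\eta)^{-1}=\eta^{-1}(I-\Sigma(\Sigma+\eta)^{-1})$. By von Neumann's trace inequality,
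\[
\Tr\big((\Sigma+\eta)^{-1}U\Sigma U^*\big)\ge\frac1\eta\sum_i\sigma_i'\Big(1-\frac{\sigma_i}{\sigma_i+\eta}\Big)=\sum_i\frac{\sigma_i'}{\sigma_i+\eta}\ge4^{-n}d_\eta.
\]
Inserting this into \eqref{eq:upper}, we obtain
\[
d_\eta^{1/3}\le50\,\eps^{-1}(2C_0)^2(4C_0)^{2n}\le4000^{2n+4},
\]
which is \eqref{eq:goal}.

\emph{Step 3: Conclusion.} Let $\eta\downarrow0$. Since $n\le3\omega t+1$ and $18\log4000<150$, we find that $l\df\rank\Sigma\le\exp(150(1+\omega t))$. The $l$-dimensional affine subspace $\bar x+\operatorname{ran}\Sigma$ carries $\pi(\cdot\mid\cG)$, so it has positive $\pi$-measure. If $d>l$, choose $\Pi\colon\cH\to\R^{l+1}$ with $\Pi\cV=\R^{l+1}$. Then $\Pi\pi$ charges a Lebesgue null set, which contradicts Theorem~\ref{thm:marginals}. Hence $d\le l$, and iii) is proved.

For ii), let $d=\infty$. By iii), $\beta$ does not tend to zero, and so $\beta\equiv1$ by Lemma~\ref{lem:beta}. Thus for $\pi$-almost every $x$ we have $\tv{p_t(x,\cdot)-\pi}=1$ for all integers $t$. By monotonicity the same holds for all $t$.

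For i), let $d<\infty$. The case $d=0$ is trivial. Otherwise choose $\Pi\colon\cH\to\R^d$ that is bijective on $\cV$. By invariance, for $\pi$-almost every $x$ the measures $p_t(x,\cdot)$, $t\in\N$, are carried by $c+\cV$, where $\Pi$ is injective. Hence
\[
\tv{p_t(x,\cdot)-\pi}=\tv{\Pi p_t(x,\cdot)-\Pi\pi}\longrightarrow0
\]
along the integers by Theorem~\ref{thm:marginals}. Monotonicity and dominated convergence complete the proof. \qed

\appendix

\section{An inequality for Poisson sums}\label{app:id}

The following dimension-free estimate belongs to the family of concentration inequalities of Kolmogorov-Rogozin type. Recall that $g(w)=\min\{1,\norm{w}^2\}=\norm{\tau(w)}^2$.

\begin{lemma}\label{lem:id}
Let $Y$ have law $\Poi(z,L)$, where $z\in\cH$ and $L$ is summable. Let $\Lambda$ be a bounded linear map from $\cH$ into a separable Hilbert space. Put
\[
\fa=\int g(\Lambda y)L(\D y),\quad\fm=\Lambda z+\int\tau(\Lambda y)L(\D y),\quad\gamma=\EE g(\Lambda Y),\quad\fe=\EE\tau(\Lambda Y).
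\]
Then, with $C_0=1000$,
\[
\norm{\fe}\le\gamma^{1/2},\qquad\norm{\fe-\fm}\le3\big(\fa+\norm{\fm}^2\big),\qquad\min\{1,\fa+\norm{\fm}^2\}\le C_0\gamma.
\]
\end{lemma}

\begin{proof}
The first inequality is Jensen's. Write $W=\Lambda Y=\Lambda z+\sum_i\Lambda y_i$, and let $W'=\Lambda z+\sum_i\tau(\Lambda y_i)$. Then
\[
\EE W'=\fm,\qquad\EE\norm{W'-\fm}^2=\fa,\qquad\PP(W\ne W')\le\fa.
\]
Since $\norm{\tau(w)-w}=(\norm{w}-1)^+\le\norm{w}^2/4$, we get $\norm{\fe-\fm}\le2\fa+(\fa+\norm{\fm}^2)/4$. This proves the second inequality.

For the third we use $g(w\pm w')\le2g(w)+2g(w')$. If $\tilde W$ is an independent copy of $W$, then $\EE g(W-\tilde W)\le4\gamma$. We can write $W-\tilde W=\sum_i\epsilon_i\Lambda y_i'$, where $(y_i')$ is Poisson with intensity $2L$ and the $\epsilon_i$ are independent symmetric signs. Condition on $(y_i')$ and put $\sigma^2=\sum_i\norm{\Lambda y_i'}^2$. The norm of the sum has second moment $\sigma^2$ and fourth moment at most $3\sigma^4$. By the Paley-Zygmund inequality, its square is at least $\sigma^2/2$ with probability at least $1/12$. Moreover,
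\[
\EE\,\e^{-\sigma^2}=\exp\Big(-2\int\big(1-\e^{-\norm{\Lambda y}^2}\big)L(\D y)\Big)\le\e^{-\fa}.
\]
Therefore
\[
4\gamma\ge\tfrac1{24}\EE\min\{1,\sigma^2\}\ge\tfrac1{24}\big(1-\e^{-\fa}\big)\ge\tfrac1{48}\min\{1,\fa\}.
\]
This settles the case $\fa>1$. If $\fa\le1$, then $\fa\le192\gamma$, and
\[
g(\fm)\le2\EE g(W')+2\EE g(W'-\fm)\le2\gamma+4\fa.
\]
Hence $\min\{1,\fa+\norm{\fm}^2\}\le\fa+g(\fm)\le962\gamma$.
\end{proof}

\section{A zero-one law for \texorpdfstring{$\beta$}{beta}}\label{app:beta}

The next lemma is a special case of a theorem of Berbee on stationary Markov chains, see \cite{Ber79} and \cite[Section 3]{Bra05}. We include a short proof.

\begin{lemma}\label{lem:beta}
Under Assumption $\mathfrak A$, either $\beta\equiv1$ or $\beta(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $\theta\df1-\beta(t)>0$ for some $t$. Let $f(x,y)$ be the minimum of $1$ and a jointly measurable density of the part of $p_t(x,\cdot)$ that is absolutely continuous with respect to $\pi$. Then $\iint f\D\pi\D\pi=\theta$. Put
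\[
f_s(x,y)=\int f(z,y)\,p_s(x,\D z),\qquad\bar f(y)=\int f(z,y)\,\pi(\D z).
\]
We have $p_{s+t}(x,\D y)\ge f_s(x,y)\pi(\D y)$.

The transition operators are contractions on $L^1(\pi)$, and bounded continuous functions are dense in this space. So Theorem~\ref{thm:known} ii) gives $f_s(\cdot,y)\to\bar f(y)$ in $L^1(\pi)$ for each $y$. By dominated convergence, the sets
\[
\cG_s=\big\{x\colon\norm{f_s(x,\cdot)-\bar f}_{L^1(\pi)}\le\theta/4\big\}
\]
satisfy $\pi(\cG_s)\to1$. For $x,x'\in\cG_s$ we have $\tv{p_{s+t}(x,\cdot)-p_{s+t}(x',\cdot)}\le1-\theta/2$.

Start two chains with kernel $p_{s+t}$ from $\pi\otimes\pi$, and couple them maximally at each step. Each of them is stationary. So the probability that they have not met after $j$ steps is at most $(1-\theta/2)^j+2j(1-\pi(\cG_s))$. By convexity of the total variation distance, this is also a bound for $\beta(j(s+t))$. Let first $s\to\infty$ and then $j\to\infty$. Since $\beta$ is non-increasing, it tends to zero.
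\end{proof}

\end{document}
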